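\documentclass[reqno]{amsart}
\usepackage{amsmath,amsfonts,amssymb}
\newcommand{\R}{\mathbb{R}}
\newcommand{\E}{\mathbf{E}}
\newcommand{\vol}{\mathrm{vol}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\centerline{\LARGE\bf Borsuk's Problem for Discrete Sets in Normed Spaces}

\vspace{0.6cm}
\centerline{\begin{minipage}{12.5cm}
{\bf Abstract.} In 1965, V. G. Boltyanski and I. T. Gohberg conjectured that $2^n$ parts of smaller diameter suffice for every bounded set in an $n$-dimensional normed space. In 2022, J. Wang, F. Xue and C. Zong obtained the bound $O(2^n n\log n)$. We show that the factor $n\log n$ can be replaced by a power of $\log n$ plus a term which depends only on the small-scale structure of the set. In particular, for every norm, a polytope with vertices in $\{0,1,\ldots,k\}^n$ needs only $O(k^42^n\log^9 n)$ parts. For fixed $k$, this is optimal up to the logarithmic factor. For sets whose extreme points are merely well separated, we obtain $O(2^n\sqrt n\log^5n)$. The worst-case order for arbitrary sets is not improved.
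\end{minipage}}

\vspace{0.6cm}
\noindent
{\LARGE\bf 1. Introduction}

\bigskip\noindent
Let $C$ be a convex body in $\R^n$ with $C=-C$, and let $M_C$ be the normed space with unit ball $C$ and norm $\|\cdot\|_C$. For a bounded set $S$ with at least two points, write $d_C(S)$ for its diameter, $\overline S$ for its closed convex hull, and $b_C(S)$ for the least number of parts of smaller diameter into which $S$ can be split.

In 1933, K. Borsuk \cite{Borsuk} asked whether $n+1$ parts are always enough for the Euclidean norm. Sixty years later, J. Kahn and G. Kalai \cite{KK} showed that they are not. For other norms many more parts may be needed, since $b_C(C)=2^n$ when $C$ is a cube. In 1957, B. Gr\"unbaum \cite{Gr} proved that four parts suffice in every normed plane. In 1965, V. G. Boltyanski and I. T. Gohberg \cite{BG} predicted that the cube is the worst case in all dimensions.

\bigskip\noindent
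{\bf Boltyanski-Gohberg conjecture.} {\it The inequality $b_C(S)\le 2^n$ holds for all $C$ and $S$ in $\R^n$.}

\bigskip
In 1997, C. A. Rogers and C. Zong \cite{RZ} gave a bound of order $\binom{2n}{n}n\log n$. In 2022, J. Wang, F. Xue and C. Zong \cite{WXZ} lifted $S$ to a symmetric body in $\R^{n+1}$ and obtained
$$b_C(S)\le 2^{n}\big((n+1)\log (n+1)+(n+1)\log \log (n+1)+5n+5\big).\eqno(1.1)$$
In 2026, Y. Gorodzha \cite{Go} proved a bound of the same order for Hadwiger's covering number of an arbitrary convex body. In the same year, D. Aiger, S. Har-Peled and G. \v Zu\v zi\'c \cite{AHZ} showed that this number is at most $8$ in $\R^3$, which gives the conjectured inequality for $n=3$.

The factor $n\log n$ in (1.1) is Rogers' bound for the covering density of a convex body, and a recent preprint \cite{OA} shows that this density bound has the optimal order. Even for subsets of $\{0,1,2\}^n$, the usual random or greedy argument loses a factor of order $n$, the logarithm of the number of points. We show that only the small-scale structure of the set has to be paid for.

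For a finite set $A$, let $N_C(A,\varepsilon)$ be the largest number of points of $A$ in a translate of $\varepsilon C$. Throughout, $c,c_1,c_2,\ldots$ are positive absolute constants, and $c$ may change from one statement to another.

\bigskip\noindent
{\bf Theorem 1.1.} {\it Let $n\ge2$ and $d_C(S)=1$. Let $V$ be a finite set such that every extreme point of $\overline S$ is within distance $1/n$ of $V$ in $M_C$. Then, for every $0<\varepsilon\le1$, we have}
$$b_C(S)\le c\,2^n\big(\varepsilon^{-4}\log^9n+\log N_C(V-V,\varepsilon)\big)\eqno(1.2)$$
{\it and}
$$b_C(S)\le c\,2^n\big(\varepsilon^{-2}\sqrt n\,\log^5n+\log N_C(V,\varepsilon)\big).\eqno(1.3)$$

\medskip\noindent
{\bf Corollary 1.1.} {\it If $n\ge 2$ and the extreme points of $\overline S$ belong to $\{0,1,\ldots,k\}^n$, then for every norm we have}
$$b_C(S)\le c\,k^4\,2^n\log^9n.$$

\medskip\noindent
{\bf Corollary 1.2.} {\it If $n\ge 2$ and any two extreme points of $\overline S$ are at distance at least $\delta\, d_C(S)>0$, then}
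$$b_C(S)\le c\,\delta^{-2}\,2^n\sqrt n\,\log^5n.$$

\medskip\noindent
{\bf Remark 1.1.} The cube shows that, for fixed $k$, Corollary 1.1 is sharp apart from the power of $\log n$. For an arbitrary $S$ one can choose $V$ with at most $(2n+1)^n$ points, so Theorem 1.1 contains (1.1) up to a constant factor. We have not been able to remove the last term of (1.2). Thus the worst-case order in (1.1) is not improved, and the conjecture remains open.

\medskip
The idea of the proof is as follows. If no translate of a symmetric body $K$ contains unusually many points of a set $P\subseteq K$, then the bodies $x+K$, $x\in P$, cover $2K$ almost evenly. However, the intersection of $x+K$ and $y+K$ is centered at $(x+y)/2$, so overlaps of distant pairs push mass towards the origin. A reverse hypercontractive inequality detects this drift, with an error governed by the entropy of $x-y$ rather than by the dimension. It follows that overlapping pairs are close, and hence that $P$ is small.

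The lifting is that of \cite{WXZ}, and the overlap energy (3.3) is taken from \cite{Go}. For the greedy method in geometric covering, see \cite{Na}. Concentration of measure was brought to Hadwiger's problem in \cite{HSTV}.

\vspace{0.6cm}
\noindent
{\LARGE\bf 2. Isotropic Convex Bodies and Gaussian Measure}

\bigskip\noindent
Let $K=-K$ be a convex body in $\R^m$, $m\ge2$, and let $\sigma$ be the uniform probability measure on $K$. After a linear transformation, $K$ is {\it isotropic}, which means that the covariance matrix of $\sigma$ is the identity $I$. We assume this in all the lemmas below. We write $|\cdot|$ for the Euclidean norm, $B^m$ for its unit ball and $\gamma$ for the standard Gaussian measure. Three known results will be needed.

\bigskip\noindent
{\bf Lemma 2.1 (\cite{KLS,PT,BK}).} {\it We have $K\subseteq(m+1)B^m$. For all $R,\varepsilon>0$, the ball $RB^m$ can be covered by at most $\exp(c_1R^2\varepsilon^{-2}\log^2m)$ translates of $\varepsilon K$.}

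\medskip
The inclusion is due to R. Kannan, L. Lov\'asz and M. Simonovits. The dual Sudakov inequality of A. Pajor and N. Tomczak-Jaegermann bounds the covering number by $\exp(cR^2\varepsilon^{-2}\ell^2)$, where $\ell=\int\|x\|_K\,d\gamma$. P. Bizeul and B. Klartag proved that $\ell\le c\log m$; see also \cite{Bi}.

\bigskip\noindent
{\bf Lemma 2.2 (R. Eldan \cite{El}; B. Klartag and J. Lehec \cite{KL}).} {\it Let $U$ have law $\sigma$ and let $(Y_s)$ be an independent standard Brownian motion. Let $\mathcal F_s$ be generated by $tU+Y_t$, $t\le s$, and let $A_s$ be the conditional covariance matrix of $U$ given $\mathcal F_s$. There is a standard $(\mathcal F_s)$-Brownian motion $(W_s)$ such that
$$U=\int_0^\infty A_s\,dW_s.$$
Moreover, $\|A_s\|_{\rm op}\le1/s$ for all $s>0$, and}
$$\mathbf P\big(\|A_s\|_{\rm op}>2\big)\le e^{-c_2/s},\qquad 0<s\le c_2/\log^2m.$$

\medskip\noindent
{\bf Lemma 2.3 (H. F\"ollmer; see J. Lehec \cite{Le}).} {\it {\rm(i)} Let $(Y_s)$ be a Brownian motion with invertible covariance matrix $\Sigma$, and let $(u_s)$ be a progressively measurable process. The relative entropy of $Y_1+\int_0^1u_s\,ds$ with respect to $Y_1$ is at most $\frac12\E\int_0^1\langle\Sigma^{-1}u_s,u_s\rangle\,ds$.

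{\rm(ii)} Let $\Sigma=I$. Let $p$ be a smooth bounded probability density with respect to $\gamma$, bounded away from zero and with bounded first and second derivatives. There is a martingale $(u_s)$ in the filtration of $Y$ such that $Y_1+\int_0^1u_s\,ds$ has law $p\,d\gamma$ and}
$$\frac12\,\E\int_0^1|u_s|^2ds=\int p\log p\,d\gamma.$$

\vspace{0.6cm}
\noindent
{\LARGE\bf 3. Proof of the Theorem}

\bigskip\noindent
From now on, $m$ is larger than a suitable absolute constant. We begin with a form of C. Borell's reverse hypercontractivity \cite{Bo} in which the barycenters account for the whole first-order term. Improvements of this kind for centered functions are due to S. Nakamura and H. Tsuji \cite{NT}. The proof follows the stochastic method of \cite{Le,CFM}.

\bigskip\noindent
{\bf Lemma 3.1.} {\it Let $0<r<1$, and let $G,G'$ be jointly Gaussian standard vectors in $\R^m$ with cross-covariance $-rI$. If $p$ and $q$ are bounded probability densities with respect to $\gamma$, with barycenters $a$ and $b$, then}
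$$(1-r^2)\log\E\big[p(G)q(G')\big]\ge-r\langle a,b\rangle-2r^2\log\big(\|p\|_\infty\|q\|_\infty\big).$$

\medskip\noindent
{\bf Proof.} Apply the Ornstein-Uhlenbeck semigroup for a short time, and mix the result with a small multiple of the constant density. This does not increase the supremum and changes the density arbitrarily little in $L^1(\gamma)$. So we may assume that $p$ and $q$ satisfy the conditions of Lemma 2.3(ii). Put $\alpha=\int p\log p\,d\gamma$ and $\beta=\int q\log q\,d\gamma$.

Let $Y$ and $Y'$ be standard Brownian motions with correlation $-r$. Let $(u_s)$ be the martingale attached to $p$ and $Y$, and let $(w_s)$ be the one attached to $q$ and $Y'$. Their means are constant, so $\E u_s=a$ and $\E w_s=b$. In the covariance of a function of $Y$ and a function of $Y'$, the $j$th Wiener chaos is multiplied by $(-r)^j$. Hence
$$\E\langle u_s,w_s\rangle\le\langle a,b\rangle+\frac r2\big(\E|u_s|^2+\E|w_s|^2\big).$$
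Let $\xi=Y_1+\int_0^1u_s\,ds$ and $\xi'=Y_1'+\int_0^1w_s\,ds$. By Lemma 2.3(i), the relative entropy $J$ of $(\xi,\xi')$ with respect to $(G,G')$ satisfies
\begin{align*}
(1-r^2)J&\le\frac12\,\E\int_0^1\big(|u_s|^2+|w_s|^2+2r\langle u_s,w_s\rangle\big)ds\\
&\le(1+r^2)(\alpha+\beta)+r\langle a,b\rangle.
\end{align*}
The Gibbs variational inequality gives
$$\log\E\big[p(G)q(G')\big]\ge\E\log\big(p(\xi)q(\xi')\big)-J=\alpha+\beta-J.$$
Multiply by $1-r^2$ and use $\alpha+\beta\le\log(\|p\|_\infty\|q\|_\infty)$. This proves Lemma 3.1. \hfill{$\Box$}

\medskip
Next we transfer this inequality from $\gamma$ to $\sigma$. The device of completing a martingale to a Gaussian vector was used for log-concave measures by R. Eldan and J. Lehec \cite{EL}.

\bigskip\noindent
{\bf Lemma 3.2.} {\it There are a number $\tau>0$ and a map $\eta:K\to\R^m$, with
$$\tau^{-2}\le c_3\log^2m\qquad\mbox{and}\qquad\int|\eta|^2d\sigma\le m^{-12},$$
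which have the following property. For every $0<r<1$ there is a pair $(U,U')$ of random points, each with law $\sigma$, such that
$$(1-r^2)\log\E\big[\phi(U)\psi(U')\big]\ge-r\tau^2\langle a(\phi),a(\psi)\rangle-2r^2\log\big(\|\phi\|_\infty\|\psi\|_\infty\big)\eqno(3.1)$$
for all bounded probability densities $\phi,\psi$ with respect to $\sigma$. Here}
$$a(\phi)=\int\big(u-\eta(u)\big)\phi(u)\,d\sigma(u).$$

\medskip\noindent
{\bf Proof.} We use the notation of Lemma 2.2. Put $t=c_2/\log^2m$. Let $\rho(s)=2$ for $s\le t$ and $\rho(s)=1/s$ for $s>t$, and define
$$\tau^{-2}=\int_0^\infty\rho(s)^2ds=4t+\frac1t\le c_3\log^2m.$$
Let $\widetilde A_s=A_s$ if $\|A_s\|_{\rm op}\le\rho(s)$, and $\widetilde A_s=0$ otherwise. With a standard Brownian motion $W'$ independent of $(U,Y)$, put
$$\widetilde U=\int_0^\infty\widetilde A_s\,dW_s,\qquad G=\tau\widetilde U+\tau\int_0^\infty\big(\rho(s)^2I-\widetilde A_s^2\big)^{1/2}dW'_s.$$
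The vector $G$ is the terminal value of a continuous martingale whose quadratic variation is deterministic, with total value $I$. Therefore $G$ has law $\gamma$. The last integral has mean zero given $(U,Y)$. Consequently
$$\E[G\,|\,U]=\tau\big(U-\eta(U)\big),\qquad\mbox{where}\quad\eta(U)=\E[U-\widetilde U\,|\,U].$$
We have $\widetilde A_s=A_s$ for $s>t$, and ${\rm tr}\,A_s\le(m+1)^2$ by Lemma 2.1. By It\^o's isometry and Lemma 2.2,
$$\int|\eta|^2d\sigma\le\E|U-\widetilde U|^2\le t(m+1)^4e^{-\log^2m}\le m^{-12}.$$

Let $\Pi_z$ be the conditional law of $U$ given $G=z$. For a bounded density $\phi$, the function $\widehat\phi(z)=\int\phi\,d\Pi_z$ is a probability density with respect to $\gamma$. It satisfies $\|\widehat\phi\|_\infty\le\|\phi\|_\infty$, and its barycenter is $\E[\phi(U)G]=\tau a(\phi)$.

Now take $(G,G')$ as in Lemma 3.1. Given this pair, draw $U$ and $U'$ independently from $\Pi_G$ and $\Pi_{G'}$. Both have law $\sigma$, and
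$$\E\big[\phi(U)\psi(U')\big]=\E\big[\widehat\phi(G)\widehat\psi(G')\big].$$
Thus (3.1) follows from Lemma 3.1. This proves Lemma 3.2. \hfill{$\Box$}

\medskip
We turn to covering. Put
$$\lambda=2+\frac8m,\qquad\Lambda=\lambda^m\le e^4\,2^m.$$
For a nonempty finite set $P\subseteq(\lambda-1)K$, define
$$f(z)=\frac{\#\big(P\cap(z+K)\big)}{\#P}.$$
This function vanishes outside $\lambda K$ and has integral $\vol(K)$. Hence
$$\max f\ge\frac1\Lambda.\eqno(3.2)$$
We call $P$ {\it thin} if $\max f\le m^2/\Lambda$.

Write $K_v=K\cap(K-v)$ and $g(v)=\sigma(K_v)$. By the Cauchy-Schwarz inequality,
$$\mathcal E:=\frac1{(\#P)^2}\sum_{x,y\in P}g(x-y)=\frac1{\vol(K)}\int_{\R^m} f(z)^2dz\ge\frac1\Lambda.\eqno(3.3)$$
Give the ordered pair $(x,y)\in P\times P$ the probability
$$\omega(x,y)=\frac{g(x-y)}{\mathcal E\,(\#P)^2}\le\frac{\Lambda}{(\#P)^2},\eqno(3.4)$$
and let $\pi(v)$ be the probability that $x-y=v$. We set
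$$\Delta=\sum_v\pi(v)|v|^2,\qquad H=\sum_v\pi(v)\log\frac1{\pi(v)}.$$
All sums over $v$ are restricted to $\pi(v)>0$. The next lemma is the main step.

\bigskip\noindent
{\bf Lemma 3.3.} {\it If $P$ is thin and $h=\min\{H+4\log m,\ m\}$, then}
$$\Delta\le c_4\sqrt h\,\log^{5/2}m.$$

\medskip\noindent
{\bf Proof.} For $x\in P$, the body $(x+K)/\lambda$ lies in $K$. So $\chi_x=\Lambda\mathbf 1_{(x+K)/\lambda}$ is a probability density with respect to $\sigma$, with barycenter $x/\lambda$. Let $\psi_v$ be the average of $\chi_x$ over the pairs $(x,y)\in P\times P$ with $x-y=v$. All these pairs have the same probability. Let $\phi_v=\mathbf 1_{K_v}/g(v)$. For $u\in K$ we have
$$\frac1{\#P}\sum_{y\in P}\mathbf 1_{K_{x-y}}(u)=f(x+u)\le\frac{m^2}\Lambda,\qquad\frac1{\#P}\sum_{x\in P}\chi_x(u)=\Lambda f(\lambda u)\le m^2.\eqno(3.5)$$
We shall apply (3.1) to $\phi_v,\psi_v$ and average over $v$. Its three terms are estimated in turn.

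First, consider the suprema. By (3.3) and (3.5), we have $\sum_v\pi(v)\phi_v\le m^2$. Integrating the first formula of (3.5) gives $\sum_y\omega(x,y)\le m^2/\#P$, and then the second formula gives
$$\sum_v\pi(v)\psi_v=\sum_{x,y}\omega(x,y)\chi_x\le m^4.$$
So both mixtures satisfy
$$\sum_v\pi(v)\phi_v\le m^4,\qquad\sum_v\pi(v)\psi_v\le m^4.\eqno(3.6)$$
In particular, $\|\phi_v\|_\infty$ and $\|\psi_v\|_\infty$ are at most $m^4/\pi(v)$. We also have $\|\psi_v\|_\infty\le\Lambda\le e^m$ and, by Jensen's inequality,
$$\sum_v\pi(v)\log\|\phi_v\|_\infty\le\log\sum_v\frac{\pi(v)}{g(v)}\le\log\frac1{\mathcal E}\le m.$$
Therefore
$$\sum_v\pi(v)\log\big(\|\phi_v\|_\infty\|\psi_v\|_\infty\big)\le2h.\eqno(3.7)$$

Second, consider the barycenters. The body $K_v$ is symmetric about $-v/2$, so this point is the barycenter of $\phi_v$. Let $z_v$ be the barycenter of $\psi_v$. Since $\omega(x,y)=\omega(y,x)$, we get
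$$\sum_v\pi(v)\langle-v/2,z_v\rangle=-\frac1{2\lambda}\sum_{x,y}\omega(x,y)\langle x-y,x\rangle=-\frac\Delta{4\lambda}\le-\frac\Delta{12}.$$
Both barycenters lie in $K\subseteq(m+1)B^m$. By (3.6) and Jensen's inequality, each of the sums
$$\sum_v\pi(v)\,|a(\phi_v)+v/2|^2,\qquad\sum_v\pi(v)\,|a(\psi_v)-z_v|^2$$
is at most $m^4\int|\eta|^2d\sigma\le m^{-8}$. Hence, by the Cauchy-Schwarz inequality,
$$\sum_v\pi(v)\langle a(\phi_v),a(\psi_v)\rangle\le-\frac\Delta{12}+2(m+1)m^{-4}+m^{-8}\le1-\frac\Delta{12}.\eqno(3.8)$$

Third, let $(U,U')$ be the pair given by Lemma 3.2 for a number $0<r<1$. Since $\E\chi_x(U')=1$, it follows from (3.3) and (3.5) that
$$\sum_v\pi(v)\,\E\big[\phi_v(U)\psi_v(U')\big]=\frac1{\mathcal E\,\#P}\sum_{x\in P}\E\big[f(x+U)\chi_x(U')\big]\le m^2.$$
By the concavity of the logarithm,
$$\sum_v\pi(v)\log\E\big[\phi_v(U)\psi_v(U')\big]\le2\log m.\eqno(3.9)$$

Combining (3.1), (3.7), (3.8) and (3.9), we obtain
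$$r\tau^2\Big(\frac\Delta{12}-1\Big)\le2\log m+4r^2h.$$
Choose $r=\sqrt{(\log m)/h}\le1/2$. Then $\Delta\le12+72\tau^{-2}\sqrt{h\log m}$. Since $\tau^{-2}\le c_3\log^2m$, this proves Lemma 3.3. \hfill{$\Box$}

\medskip
Fix $0<\varepsilon\le1$, and let $L(P)$ be the smaller of the two numbers
$$\varepsilon^{-4}\log^9m+\log N_K(P-P,\varepsilon),\qquad\varepsilon^{-2}\sqrt m\,\log^5m+\log N_K(P,\varepsilon).$$
Passing to a nonempty subset of $P$ does not increase $L(P)$.

\bigskip\noindent
{\bf Lemma 3.4.} {\it If $P$ is thin, then $\#P\le\Lambda\exp(c_5L(P))$.}

\medskip\noindent
{\bf Proof.} Put $Q=c_1\varepsilon^{-2}\log^2m$ and $N=N_K(P-P,\varepsilon)$. By Lemma 2.1, at most $Ne^j$ points $v\in P-P$ satisfy $Q|v|^2\le j$. Thus
$$\sum_ve^{-2Q|v|^2}\le\sum_{j=1}^\infty Ne^je^{-2(j-1)}\le5N,$$
and Jensen's inequality gives
$$H-2Q\Delta=\sum_v\pi(v)\log\frac{e^{-2Q|v|^2}}{\pi(v)}\le\log(5N).$$
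Write $h'=H+4\log m$. By Lemma 3.3,
$$h'\le2c_4Q\sqrt{h'}\log^{5/2}m+\log(5Nm^4)\le\frac{h'}2+2c_4^2Q^2\log^5m+\log(5Nm^4).$$
Each $v$ is the difference of at most $\#P$ pairs, so $\pi(v)\le\Lambda/\#P$ by (3.4). Consequently
$$\log\frac{\#P}\Lambda\le H\le4c_4^2Q^2\log^5m+2\log(5Nm^4).\eqno(3.10)$$

For the other estimate, put $R^2=2c_4\sqrt m\log^{5/2}m$. By Lemma 3.3 and Markov's inequality, the pairs with $|x-y|\le R$ have total probability at least $1/2$. By Lemma 2.1, there are at most $\#P\cdot N_K(P,\varepsilon)e^{QR^2}$ such pairs. Using (3.4) again, we find
$$\log\frac{\#P}\Lambda\le QR^2+\log\big(2N_K(P,\varepsilon)\big).\eqno(3.11)$$
Together, (3.10) and (3.11) prove Lemma 3.4. \hfill{$\Box$}

\bigskip\noindent
{\bf Lemma 3.5.} {\it Every nonempty set $P\subseteq(1+8/m)K$ with $\#P\le e^{m^2}$ can be covered by at most $c_62^mL(P)$ translates of $K$.}

\medskip\noindent
{\bf Proof.} At each step, choose a translate of $K$ which contains as many uncovered points as possible. While the uncovered set is not thin, a step multiplies its size by at most $e^{-m^2/\Lambda}$. After at most $\Lambda+1$ steps, this set is therefore empty or thin. By Lemma 3.4, it then has at most $\Lambda\exp(c_5L(P))$ points.

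By (3.2), every further step multiplies the size by at most $e^{-1/\Lambda}$. After $\lceil c_5\Lambda L(P)\rceil$ further steps at most $\Lambda$ points remain, and we cover them one at a time. Since $\Lambda\le e^42^m$ and $L(P)\ge1$, this proves Lemma 3.5. \hfill{$\Box$}

\medskip
The statement of Lemma 3.5 is invariant under invertible linear maps, so it holds for every convex body $K=-K$ in $\R^m$.

\bigskip\noindent
{\bf Proof of Theorem 1.1.} By (1.1), we may assume that $n$ is large. Delete the points of $V$ at distance more than $1/n$ from $\overline S$, and replace the rest by a maximal subset whose mutual distances exceed $1/n$. This does not increase the right sides of (1.2) and (1.3). Now every extreme point of $\overline S$ is within distance $2/n$ of $V$. Comparing volumes gives $\#V\le(2n+3)^n$.

Put $m=n+1$. Regard $\R^n$ as a coordinate hyperplane of $\R^m$, with unit normal $\mathbf e$. Write $F=\overline S+\mathbf e$ and define
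$$K={\rm conv}\big(F\cup(-F)\cup\tfrac12C\big).$$
A point of $K\cap\R^n$ has the form $t(x-y)+(1-2t)z$, where $x,y\in\overline S$, $z\in\frac12C$ and $0\le t\le\frac12$. Since $\overline S-\overline S\subseteq C$, we have
$$2K\cap\R^n=C.\eqno(3.12)$$
In particular, $V+\mathbf e\subseteq(1+2/n)K$, and therefore
$$P:=(1-5/n)^{-1}(V+\mathbf e)\subseteq(1+8/m)K.$$
By (3.12), two points of $P$, or of $P-P$, which lie in one translate of $\varepsilon K$ differ by a vector of $\varepsilon C$. The corresponding points of $V$, or of $V-V$, are even closer. Hence
$$N_K(P,\varepsilon)\le N_C(V,\varepsilon),\qquad N_K(P-P,\varepsilon)\le N_C(V-V,\varepsilon).\eqno(3.13)$$

By Lemma 3.5 and rescaling, there are points $z_1,\ldots,z_T$, with $T\le c_62^mL(P)$, such that the bodies $z_i+(1-5/n)K$ cover $V+\mathbf e$. Every extreme point of $F$ lies in $V+\mathbf e+(4/n)K$, and so in one of the bodies $z_i+(1-1/n)K$.

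Let $q\in F$. It is a convex combination of at most $m$ extreme points of $F$, one of which has weight at least $1/m$. Thus
$$q=\frac1m\,p+\Big(1-\frac1m\Big)q',$$
where $p$ is extreme and $q'\in F\subseteq K$. If $p-z_i\in(1-1/n)K$, then
$$q-\frac{z_i}m\in\Big(1-\frac1{mn}\Big)K.$$
So $F$ is covered by $T$ translates of $(1-\frac1{mn})K$. By (3.12), they divide $S$ into at most $T$ parts of diameter at most $1-\frac1{mn}$. Hence $b_C(S)\le c_62^mL(P)$, and (3.13) completes the proof. \hfill{$\Box$}

\bigskip\noindent
{\bf Proof of the corollaries.} In both cases, let $V$ be the set of extreme points of $\overline S$, which is finite.

For Corollary 1.1, put $C'=(d_C(S)C)\cap[-k,k]^n$. Then $S-S\subseteq C'\subseteq d_C(S)C$, so $d_{C'}(S)=1$ and $b_C(S)\le b_{C'}(S)$. For $\varepsilon=1/(3k)$, a translate of $\varepsilon C'$ contains at most one integer point. Therefore $N_{C'}(V-V,\varepsilon)=1$, and we apply (1.2) in $M_{C'}$.

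For Corollary 1.2, normalize $d_C(S)=1$ and take $\varepsilon=\delta/3$. Then $N_C(V,\varepsilon)=1$, and we apply (1.3). \hfill{$\Box$}

\begin{thebibliography}{99}

\bibitem{AHZ} D. Aiger, S. Har-Peled and G. \v Zu\v zi\'c, Hadwiger's covering conjecture in three dimensions, arXiv:2611.32334.

\bibitem{Bi} P. Bizeul, Optimal $MM^*$ bounds for convex bodies, arXiv:2607.29458.

\bibitem{BK} P. Bizeul and B. Klartag, Distances between non-symmetric convex bodies: optimal bounds up to polylog factors, arXiv:2510.20511.

\bibitem{BG} V. G. Boltyanski and I. T. Gohberg, {\it Results and Problems in Combinatorial Geometry}, Cambridge University Press, 1985 (Russian original, 1965).

\bibitem{Bo} C. Borell, Positivity improving operators and hypercontractivity, {\it Math. Z.} {\bf 180} (1982), 225--234.

\bibitem{Borsuk} K. Borsuk, Drei S\"atze \"uber die $n$-dimensionale euklidische Sph\"are, {\it Fund. Math.} {\bf 20} (1933), 177--190.

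\bibitem{CFM} T. A. Courtade, M. Fathi and D. Mikulincer, Stochastic proof of the sharp symmetrized Talagrand inequality, {\it C. R. Math. Acad. Sci. Paris} {\bf 362} (2024).

\bibitem{El} R. Eldan, Thin shell implies spectral gap up to polylog via a stochastic localization scheme, {\it Geom. Funct. Anal.} {\bf 23} (2013), 532--569.

\bibitem{EL} R. Eldan and J. Lehec, Bounding the norm of a log-concave vector via thin-shell estimates, {\it Lecture Notes in Math.} {\bf 2116} (2014), 107--122.

\bibitem{Go} Y. Gorodzha, Fractional illumination and the optimal exponential rate in Hadwiger's covering conjecture, arXiv:2609.23913.

\bibitem{Gr} B. Gr\"unbaum, Borsuk's partition conjecture in Minkowski planes, {\it Bull. Res. Council Israel} {\bf 7F} (1957), 25--30.

\bibitem{HSTV} H. Huang, B. A. Slomka, T. Tkocz and B.-H. Vritsiou, Improved bounds for Hadwiger's covering problem via thin-shell estimates, {\it J. Eur. Math. Soc.} {\bf 24} (2022), 1431--1448.

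\bibitem{KK} J. Kahn and G. Kalai, A counterexample to Borsuk's conjecture, {\it Bull. Amer. Math. Soc.} {\bf 29} (1993), 60--62.

\bibitem{KLS} R. Kannan, L. Lov\'asz and M. Simonovits, Isoperimetric problems for convex bodies and a localization lemma, {\it Discrete Comput. Geom.} {\bf 13} (1995), 541--559.

\bibitem{KL} B. Klartag and J. Lehec, Isoperimetric inequalities in high-dimensional convex sets, {\it Bull. Amer. Math. Soc.} {\bf 62} (2025).

\bibitem{Le} J. Lehec, Representation formula for the entropy and functional inequalities, {\it Ann. Inst. Henri Poincar\'e Probab. Stat.} {\bf 49} (2013), 885--899.

\bibitem{NT} S. Nakamura and H. Tsuji, The functional volume product under heat flow, arXiv:2401.00427.

\bibitem{Na} M. Nasz\'odi, On some covering problems in geometry, {\it Proc. Amer. Math. Soc.} {\bf 144} (2016), 3555--3562.

\bibitem{OA} OpenAI, Translative covering densities of order $n\log n$, preprint, 2026, github.com/openai/math.

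\bibitem{PT} A. Pajor and N. Tomczak-Jaegermann, Subspaces of small codimension of finite-dimensional Banach spaces, {\it Proc. Amer. Math. Soc.} {\bf 97} (1986), 637--642.

\bibitem{RZ} C. A. Rogers and C. Zong, Covering convex bodies by translates of convex bodies, {\it Mathematika} {\bf 44} (1997), 215--218.

\bibitem{WXZ} J. Wang, F. Xue and C. Zong, Borsuk's problem in metric spaces, arXiv:2210.06264.

\end{thebibliography}

\end{document}
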